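\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb R}
\newcommand{\oo}{\omega_1}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\setm}{\setminus}
\newcommand{\bcal}{\mathcal B}
\newcommand{\xcal}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\title{How large can a countably compact manifold be?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Answering a question of P.~Nyikos, we show that a countably compact manifold may have weight greater than $\oo$. If $\mathfrak p=\cont$, then for each $n\ge3$ there is a separable, countably compact, smooth $n$-manifold of weight $\cont$. Consistently with Martin's Axiom and arbitrarily large continuum, such a manifold can also be normal.
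\end{abstract}

\maketitle

\section{Introduction}\label{sc:int}

P.~Nyikos \cite{Ny84} showed that an $\omega$-bounded manifold is the union of $\oo$ open sets with compact closures, and so has weight at most $\oo$. (A \emph{manifold} is a connected Hausdorff space locally homeomorphic to some $\RR^n$. A space is \emph{$\omega$-bounded} if its countable subsets have compact closures.) Manifolds of weight $\cont$, the largest possible value, exist in ZFC, but the classical examples, such as the Pr\"ufer surface, are far from countably compact. Countably compact manifolds that are not $\omega$-bounded can be obtained from $\diamondsuit$ by the method of M.~E.~Rudin and P.~Zenor \cite{RZ}, but these are again unions of $\oo$ charts. Nyikos \cite{Ny07} asked whether it is consistent that there is a countably compact manifold of weight greater than $\oo$. As far as we know, no example has been found.

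For locally compact, first countable spaces the corresponding question is well understood. By the technique of A.~Ostaszewski \cite{Os}, $\mathfrak b=\cont$ yields separable, countably compact, non-compact spaces of this kind. Recently S.~Bardyla, Nyikos and L.~Zdomskyy \cite{BNZ} proved that $\mathfrak b=\cont$ holds if and only if every locally compact, first countable space of weight $<\cont$ embeds densely into a countably compact one. In these constructions a closed discrete sequence is made to converge to a new point. In a manifold the new point needs connected neighbourhoods, and the natural way to provide them is to thread the sequence on a closed ray first. A suitable ray through a subsequence always exists in a metrizable manifold, which is why recursions of length $\oo$ succeed. After $\oo$ steps, however, there may be no closed ray left.

We answer Nyikos's question affirmatively in every dimension $n\ge3$. Theorem \ref{tm:main} says that $\mathfrak p=\cont$ implies the existence of a separable, countably compact $n$-manifold of weight $\cont$. Thus there are examples in every model of MA${}+\neg$CH, in particular under PFA. Nyikos and Zdomskyy \cite{NZ} proved that under PFA every normal, separable, first countable, countably compact space is compact. So under PFA a \emph{normal} countably compact manifold is $\omega$-bounded and has weight at most $\oo$. We show in theorem \ref{tm:normal} that MA does not suffice for this: it is consistent with MA and with arbitrarily large $\cont$ that our manifold is normal. Our method does not apply to surfaces.

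As in \cite{RZ}, we start with an open ball, add one ray at a time, and keep a continuous map into the closed ball. Each step uses up one point of the boundary sphere, so most radii of the ball remain closed at each stage. We arrange that the added points never separate an open connected set, and that the manifold stays connected at infinity near each point of the sphere. These two properties make the poset for threading a sequence $\sigma$-centered.

From now on $n\ge3$ is fixed, $D$ is the open unit ball of $\RR^n$ and $S$ is its boundary. A subset of a manifold is \emph{bounded} if its closure is compact.

\begin{definition}\label{df:adm}
Let $M$ be a smooth $n$-manifold containing $D$ as a dense open submanifold. Assume that the identity of $D$ extends to a continuous map $\pi:M\to D\cup S$ with $\pi[M\setm D]\subset S$. For $r\in S$ and $\eps>0$ put
\[
M(r,\eps)=\{y\in M:|\pi(y)-r|<\eps\}.
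\]
We call $M$ \emph{admissible} if
\begin{enumerate}
\item[(i)] every compact subset of $M\setm D$ is covered by countably many arcs;
\item[(ii)] whenever $r\in S$, $0<\eps<\eps'$ and $C\subset M$ is compact, there are a compact set $C'$ and a connected set $Z$ with
\[
M(r,\eps)\setm C'\subset Z\subset M(r,\eps')\setm C .
\]
\end{enumerate}
The points of $S\setm\pi[M]$ are called \emph{free}. A set $A\subset M$ is \emph{unbounded at $r$} if $A\cap M(r,\eps)$ is unbounded for each $\eps>0$.
\end{definition}

Since $S$ is compact, every unbounded set is unbounded at some $r\in S$.

\begin{lemma}\label{lm:conn}
If $M$ is admissible and $W\subset M$ is open and connected, then $W\cap D$ is connected.
\end{lemma}

\begin{proof}
Let $V\subset M$ be an open coordinate ball. The set $V\setm D$ is $\sigma$-compact, so it has dimension $\le1$ by (i) and the countable sum theorem. A set of dimension $\le n-2$ does not separate $\RR^n$ \cite[Chapter IV]{HW}, hence $V\cap D$ is connected.

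Suppose that $W\cap D$ is partitioned into two non-empty open sets. Their closures cover $W$, so they have a common point in $W$. A coordinate ball $V\subset W$ around this point contradicts the previous paragraph.
\end{proof}

\begin{lemma}\label{lm:chain}
\begin{enumerate}
\item $D$ is admissible.
\item Let $M$ and $\pi$ be as in the first two sentences of definition \ref{df:adm}, and let $N\supset D$ be an admissible open submanifold of $M$. Then {\rm(ii)} holds in $M$ for every compact $C\subset N$.
\item The union of a chain of admissible manifolds, each an open submanifold of the later ones, is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C'\supset C$ be a closed ball centered at the origin. The set $D(r,\eps)\setm C'$ is connected, being a union of spherical caps whose centers form an interval on the radius to $r$.

(b) Take $C'\supset C$ and $Z$ witnessing (ii) in $N$. The set $N(r,\eps)\setm C'$ is dense in $M(r,\eps)\setm C'$. So $C'$ and the closure of $Z$ in $M(r,\eps')\setm C$ witness (ii) in $M$.

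(c) Each compact subset of the union lies in a member of the chain. This gives (i), and by (b) it gives (ii).
\end{proof}

Next we describe how a ray is added. Write
\[
H=\RR^{n-1}\times(0,\infty),\qquad \rho=\{0\}\times[0,\infty)\subset\RR^n .
\]
The formula
\[
\chi(x,s)=(2sx,\ |x|^2-s^2)
\]
defines a diffeomorphism of $H$ onto $\RR^n\setm\rho$, and $|\chi(x,s)|=|x|^2+s^2$. The last coordinate of $\chi^{-1}(u)$ is $s(u)=\sqrt{(|u|-u_n)/2}$. This function is continuous on all of $\RR^n$ and vanishes exactly on $\rho$.

\begin{definition}\label{df:tube}
Let $M$ be admissible and $r\in S$. A \emph{channel converging to $r$} is a locally finite sequence $\la O_k:k<\omega\ra$ of bounded, connected, open subsets of $M$ such that $O_k\cap O_{k+1}\ne\emptyset$ and $O_k\subset M(r,2^{-k})$ for all $k$. A \emph{tube} in this channel is a smooth open embedding $e:H\to M$ such that $e(x,s)\in O_k$ whenever $k\le 1/s\le k+1$.

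Given a tube $e$, we obtain $M[e]$ from $M$ and a disjoint copy $U$ of $\RR^n$ by identifying $e(w)$ with $\chi(w)\in U$ for each $w\in H$. Thus $M[e]\setm M$ is the ray $\rho$ of $U$. We write $p$ for the origin of $U$, and we extend $\pi$ by giving it the value $r$ on $\rho$.
\end{definition}

\begin{theorem}\label{tm:glue}
$M[e]$ is admissible, and $M$ is an open submanifold of it.
\end{theorem}

\begin{proof}
Write $M'=M[e]$. As $s\to0$, the point $e(x,s)$ leaves every compact subset of $M$ and $\pi(e(x,s))\to r$, both uniformly in $x$. So a compact neighbourhood of a point of $M$ misses $\{u\in U:s(u)<\delta\}$ for small $\delta$, and the latter set is a neighbourhood of $\rho$. Hence $M'$ is Hausdorff. It also follows that $\pi$ is continuous on $M'$. Clearly $M'$ is smooth and $D$ is dense in it.

A compact set $K\subset M'\setm D$ is covered by the compact set $K\setm U\subset M\setm D$, the ray $\rho$, and the compact sets $\overline{O_k}\setm D$ of $M$. This gives (i).

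To check (ii), let $r'\in S$, $0<\eps<\eps'$ and a compact $C\subset M'$ be given, and put $\eta=(\eps'-\eps)/3$. The ray $\rho$ is closed in $M'$, so $C\cap\rho\subset\{0\}\times[0,T)$ for some $T>0$. Choose a smooth vector field on $U$ that is parallel to the last axis, has compact support in $U\cap M'(r,\eta/2)$, and equals $(0,\dots,0,1)$ on $\{0\}\times[0,T]$. Its time $T$ flow, extended by the identity, is a homeomorphism $h$ of $M'$. We have $h[\rho]=\{0\}\times[T,\infty)$, hence $h^{-1}[C]\subset M$. Moreover $|\pi(h(y))-\pi(y)|<\eta$ for all $y$.

By lemma \ref{lm:chain}(b) there are a compact $C'$ and a connected $Z$ with
\[
M'(r',\eps+\eta)\setm C'\subset Z\subset M'(r',\eps'-\eta)\setm h^{-1}[C].
\]
Then $M'(r',\eps)\setm h[C']\subset h[Z]\subset M'(r',\eps')\setm C$, as required.
\end{proof}

\section{The construction}\label{sc:con}

We obtain channels from finite approximations. Let $M$ be an admissible manifold whose free points are dense in $S$. Let $r\in S$, and let $A,B\subset M$ be countable sets that are both unbounded at $r$. (The case $A\ne B$ is only needed in section \ref{sc:normal}.)

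Fix a second countable open set $N\supset D\cup A\cup B$. Let $\bcal$ be the family of finite unions of members of a countable base of $N$ consisting of bounded connected sets. Fix also a countable set $\Theta$ of free points that is dense in $S$. A \emph{spoke} is a set of the form $\{t\theta:t_0\le t<1\}$, where $\theta\in\Theta$ and $t_0\in(0,1)$ is rational. If $C\subset M$ is compact, then $\pi[C]$ is closed and misses $\Theta$. So every spoke contains a spoke disjoint from $C$.

\begin{definition}\label{df:poset}
The poset $Q=Q(M,r,A,B)$ consists of the triples $q=\la\la O_i:i<k\ra,L,C\ra$, where $k<\omega$ and
\begin{enumerate}
\item each $O_i$ is a connected member of $\bcal$ that is contained in $M(r,2^{-i})$ and meets both $A$ and $B$;
\item $L$ is a spoke contained in $M(r,2^{-k-1})$;
\item each term of the sequence $O_0,\dots,O_{k-1},L$ meets the next one;
\item $C\subset M$ is compact and $C\cap L=\emptyset$.
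\end{enumerate}
We write $k^q$, $O^q_i$ and $C^q$ for the parts of $q$. Put $q'\le q$ if the sequence of $q'$ extends that of $q$, $C^{q'}\supset C^q$, and $O^{q'}_i\cap C^q=\emptyset$ for $k^q\le i<k^{q'}$.
\end{definition}

Call a family $\xcal$ of subsets of $M$ \emph{dispersed in $M$} if every compact subset of $M$ is disjoint from some member of $\xcal$.

\begin{lemma}\label{lm:dense}
The poset $Q$ is $\sigma$-centered. For each compact $C^*\subset M$ the following sets are dense in $Q$:
\begin{enumerate}
\item for $m<\omega$, the set of $q$ with $k^q>m$ and $C^*\subset C^q$;
\item for a dispersed family $\xcal$ of compact subsets of $M\setm D$, the set of $q$ such that some $X\in\xcal$ is contained in $C^q$ and is disjoint from $C^*\cup\bigcup_{i<k^q}O^q_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are countably many possibilities for the first two coordinates of a condition. Finitely many conditions that agree in these have a common extension, obtained by taking the union of their compact sets. So $Q$ is $\sigma$-centered.

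Now let $q=\la\la O_i:i<k\ra,L,C\ra$ be given.

(a) It suffices to find an extension of length $k+1$ whose compact set contains $C^*$. By \ref{df:adm}(ii) there are a compact set $C'$ and a component $W$ of the open set $M(r,2^{-k})\setm C$ such that
\[
M(r,2^{-k-1})\setm C'\subset W .
\]
The spoke $L$ is a connected subset of $M(r,2^{-k-1})\setm C$ and is not contained in $C'$. Hence $L\subset W$. Choose a spoke $L'\subset M(r,2^{-k-2})$ disjoint from $C\cup C'\cup C^*$. Then $L'\subset W$ as well. Since $A$ and $B$ are unbounded at $r$, there are points $a\in A\cap W$ and $b\in B\cap W$.

The open set $W\cap N$ contains $W\cap D$ as a dense subset, so it is connected by lemma \ref{lm:conn}. Take a path in $W\cap N$ through $a$, $b$, a point of $L'$ and, if $k>0$, a point of $L\cap O_{k-1}$. Cover it by finitely many connected members of $\bcal$ that meet it and lie in $W$, and let $O_k$ be their union. Then $\la\la O_i:i\le k\ra,L',C\cup C^*\ra$ is the required extension.

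(b) Choose $X\in\xcal$ disjoint from the compact set $C^*\cup\bigcup_{i<k}\overline{O_i}$. Since $L\subset D$, we may replace $C$ by $C\cup X$.
\end{proof}

Suppose that a filter in $Q$ meets the sets in (a) for all $m$ and for a cofinal family of compact sets $C^*$. Then the union of its sequences is infinite, and every compact set meets only finitely many of its terms. So it is a channel converging to $r$, and each of its terms meets $A$ and $B$.

\begin{definition}\label{df:tower}
A \emph{tower} is a sequence $\la M_\alpha:\alpha\le\lambda\ra$ such that $M_0=D$, unions are taken at limits, and $M_{\alpha+1}=M_\alpha[e_\alpha]$, where $e_\alpha$ is a tube in a channel of $M_\alpha$ converging to some $r_\alpha\in S$. We denote the new chart, ray and origin of $M_{\alpha+1}$ by $U_\alpha$, $\rho_\alpha$ and $p_\alpha$, and we put $Y_\alpha=\{p_\beta:\beta<\alpha\}$. We also require that
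\begin{equation}\label{eq:Y}
e_\alpha(x,s)\in Y_\alpha\quad\text{implies}\quad|x|\le s .
\end{equation}
The \emph{charts} of $M_\alpha$ are $D$ and the $U_\beta$ with $\beta<\alpha$. A \emph{basic compact set} is a finite union of closed balls in these charts, each with rational radius and centered at the origin of its chart.
\end{definition}

Condition \eqref{eq:Y} is only needed for corollary \ref{cl:loc}. By lemma \ref{lm:chain} and theorem \ref{tm:glue}, each member $M_\alpha$ of a tower is admissible. Its non-free points are the $r_\beta$ with $\beta<\alpha$. It has at most $|\alpha|+\omega$ basic compact sets, and every compact set is contained in one of them.

\begin{theorem}\label{tm:main}
If $\mathfrak p=\cont$, then there is a tower $\la M_\alpha:\alpha\le\cont\ra$ such that $M=M_\cont$ is countably compact. Consequently, for every $n\ge3$ there is a separable, countably compact, smooth $n$-manifold of weight $\cont$.
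\end{theorem}

The proof needs two more lemmas. The second one turns a channel into the next step of a tower.

\begin{lemma}\label{lm:tower}
In a tower, each chart meets only countably many of the rays $\rho_\beta$. Moreover, $Y_\alpha$ is a closed, locally countable subspace of $M_\alpha$.
\end{lemma}

\begin{proof}
The chart $D$ meets no ray. The set $U_\beta\setm\rho_\beta$ is a Lindel\"of subspace of $M_\beta$, so it is covered by countably many earlier charts. The first statement follows by induction, and it implies that $Y_\alpha$ is locally countable.

We show by induction that $Y_\alpha$ is closed. Limit steps are clear, because $Y_\alpha\cap M_\beta=Y_\beta$ for $\beta<\alpha$. If $u\in Y_\alpha\cap U_\alpha$, then $|u|\le2s(u)^2$ by \eqref{eq:Y}. So $p_\alpha$ is the only point of $\rho_\alpha$ that can be in the closure of $Y_\alpha$.
\end{proof}

\begin{lemma}\label{lm:tube}
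Let $\la O_k:k<\omega\ra$ be a channel in an admissible manifold $M$, let $F_k\subset O_k$ be finite, and let $Y\subset M$ be closed and locally countable. Then there is a tube $e$ in this channel such that
\begin{enumerate}
\item $e(x,s)\in Y$ implies $|x|\le s$;
\item every neighbourhood of $p$ in $M[e]$ contains all but finitely many of the sets $F_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the second countable manifold $\bigcup_kO_k$. The set $F=\bigcup_kF_k$ is closed and discrete. Choose a path $\gamma:[0,\infty)\to M$ that maps each $[k,k+1]$ into $O_k$ and visits every point of $F$ at a positive time. It is proper, since the channel is locally finite. As $n\ge3$, general position lets us make $\gamma$ a smooth embedding with the same properties, by a small perturbation that is fixed at one visit to each point of $F$. The normal bundle of $\gamma[(0,\infty)]$ is trivial. So a sufficiently thin tubular neighbourhood gives a tube $e$ with $e(0,s)=\gamma(1/s)$. (See \cite{Hi} for these standard facts.)

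The set $e^{-1}[Y]$ is countable and closed in $H$. Choose $\lambda>0$ such that none of its points $(x,s)$ has $|x|=\lambda$, and replace $e(x,s)$ by $e(\lambda x/\sqrt{1+|x|^2},s)$. Now $e^{-1}[Y]\cap(\RR^{n-1}\times I)$ is compact for every compact interval $I\subset(0,\infty)$. Hence there is a smooth function $g>0$ with $|x|\le s\,g(s)$ on $e^{-1}[Y]$. Replacing $e(x,s)$ by $e(g(s)x,s)$ we get (a). After both changes $e$ is still a tube with $e(0,s)=\gamma(1/s)$.

In $M[e]$ the point $\gamma(t)$ is the point $(0,-1/t^2)$ of $U$, so $\gamma(t)\to p$ as $t\to\infty$. Each compact set $\gamma[[0,t]]$ meets only finitely many $F_k$. This gives (b).
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:main}]
We take $D\cup(\alpha\times[0,\infty))$ as the underlying set of $M_\alpha$. Enumerate the countable subsets of $D\cup(\cont\times[0,\infty))$ as $\la A_\alpha:\alpha<\cont\ra$, each of them appearing cofinally often.

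Assume that $\alpha<\cont$ and $M_\alpha$ has been constructed. Fewer than $\cont$ points of $S$ are non-free, so the free points are dense. If $A_\alpha$ is an unbounded subset of $M_\alpha$, put $A=A_\alpha$. Otherwise let $A$ be the set of rational points of $D$, which is unbounded. Choose $r_\alpha$ such that $A$ is unbounded at $r_\alpha$.

By Bell's theorem \cite{Be}, any fewer than $\mathfrak p$ dense subsets of a $\sigma$-centered poset are met by a filter. Apply this to $Q(M_\alpha,r_\alpha,A,A)$ and the sets of lemma \ref{lm:dense}(a) with $C^*$ basic. We get a channel $\la O_k:k<\omega\ra$ and points $a_k\in A\cap O_k$. Lemma \ref{lm:tube}, with $F_k=\{a_k\}$ and $Y=Y_\alpha$, provides a tube $e_\alpha$ that satisfies \eqref{eq:Y} and makes $a_k$ converge to $p_\alpha$. This completes the recursion.

Let $A\subset M$ be countably infinite. There is $\alpha$ with $A=A_\alpha\subset M_\alpha$. If $A$ is bounded in $M_\alpha$, then it has an accumulation point there. If not, then $p_\alpha$ is an accumulation point of $A$. Hence $M$ is countably compact.

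The manifold $M$ is separable because $D$ is dense, and it is covered by $\cont$ charts. Since $\cont=\mathfrak p$ is regular, the strictly increasing open cover $\{M_\alpha:\alpha<\cont\}$ has no subcover of size $<\cont$. So the weight of $M$ is $\cont$.
\end{proof}

\section{Making $M$ normal}\label{sc:normal}

The poset $Q(M,r,A,B)$ gives two countable sets that are unbounded at $r$ a common accumulation point. We shall see that doing this for all such pairs makes the manifold normal, provided that every unbounded set has a countable unbounded subset. That proviso says that the one-point compactification is countably tight. It cannot be secured by $\mathfrak p=\cont$, because of the PFA theorem quoted in section \ref{sc:int}. We secure it by taking the channels generic.

The plan is as follows. Definition \ref{df:bad} isolates the obstruction to countable tightness, and lemma \ref{lm:pres} shows how to avoid it while forcing MA. Definition \ref{df:iter} describes the iteration. Theorem \ref{tm:nobad} shows that the obstruction does not arise at any stage, and theorem \ref{tm:normal} collects the consequences.

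First we explain how a tower is viewed in a larger model. Each tube and each channel lies in countably many charts, where it is described by continuous maps and open subsets of $\RR^n$. So it is coded by a real and a countable set of indices, and we use the same letter for the object with the same code in an extension. That a coded map is a smooth open embedding, and that coded open or compact sets are disjoint or contained in one another, are $\Pi^1_1$ statements about the codes. The same holds for the connectedness of a coded open set. These statements are therefore absolute. The basic compact sets are cofinal in every model, so by induction on its length a tower remains a tower. For the same reason, it is absolute whether a countable set is bounded, and whether a family of coded compact sets is dispersed.

\begin{definition}\label{df:bad}
Let $M_\alpha$ be a member of a tower. A \emph{stub} of $M_\alpha$ is a set of the form
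\[
\bigcup_{\beta\in x}\{u\in\rho_\beta:|u|\le m_\beta\},
\]
where $x$ is a finite subset of $\alpha$, called the \emph{support} of the stub, and $m_\beta<\omega$. A sequence $\la\la X_\nu,C_\nu\ra:\nu<\oo\ra$ is \emph{bad in $M_\alpha$} if the $X_\nu$ are stubs of $M_\alpha$ with pairwise disjoint supports, the $C_\nu$ are basic compact subsets of $M_\alpha$, and
\[
X_\mu\cap C_\nu\ne\emptyset\quad\text{whenever }\mu<\nu .
\]
\end{definition}

Stubs are compact subsets of $M_\alpha\setm D$. Stubs and basic compact sets are determined by finitely many ordinals and rationals, so forcing adds no new ones.

\begin{lemma}\label{lm:tight}
Assume that there is no bad sequence in $M_\alpha$.
\begin{enumerate}
\item If $X_\nu$, $\nu<\oo$, are stubs of $M_\alpha$ with pairwise disjoint supports, then $\{X_\nu:\nu<\delta\}$ is dispersed in $M_\alpha$ for some $\delta<\oo$.
\item Every unbounded subset of $M_\alpha$ has a countable unbounded subset.
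\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise for each $\delta$ there is a basic compact set $C_\delta$ meeting every $X_\nu$ with $\nu<\delta$. This gives a bad sequence.

(b) Let $A$ be unbounded. If $A$ meets only countably many rays, then it is covered by countably many charts. So it has a countable dense subset, which is unbounded. Otherwise choose $a_\nu\in A\cap\rho_{\beta_\nu}$ for $\nu<\oo$ with distinct $\beta_\nu$, and choose stubs $X_\nu\ni a_\nu$ with support $\{\beta_\nu\}$. By (a), some $\{a_\nu:\nu<\delta\}$ is unbounded.
\end{proof}

We say that a poset \emph{adds a bad sequence} if some condition forces that there is one.

\begin{lemma}\label{lm:pull}
Assume that a c.c.c.\ poset $P$ adds a bad sequence in $M_\alpha$. Then there are conditions $q_\nu\in P$, stubs $X_\nu$ with pairwise disjoint supports, and basic compact sets $C_\nu$, for $\nu<\oo$, such that $X_\mu\cap C_\nu\ne\emptyset$ whenever $\mu<\nu$ and $q_\mu$ is compatible with $q_\nu$.
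\end{lemma}

\begin{proof}
Below a condition forcing that a given name is a bad sequence, choose $q_\nu$ deciding its $\nu$th term to be $\la X_\nu,C_\nu\ra$. If $\mu\ne\nu$ and the supports of $X_\mu$ and $X_\nu$ meet, then $q_\mu$ and $q_\nu$ are incompatible. So each ordinal lies in only countably many supports, and we can pass to an uncountable subsequence with disjoint supports.
\end{proof}

Part (a) of the next lemma is the analogue of a preservation theorem for countable tightness due to I.~Juh\'asz and L.~Soukup \cite[Theorem 3.1]{JS}, and it is proved in the same way. Part (b) follows the familiar strategy of destroying the c.c.c.\ of a poset that would harm the example; see \cite{AT} and \cite{So}.

\begin{lemma}\label{lm:pres}
Assume that there is no bad sequence in $M_\alpha$, and let $P$ be a c.c.c.\ poset.
\begin{enumerate}
\item If $P$ has property $K$, then it adds no bad sequence in $M_\alpha$.
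\item If $P$ adds a bad sequence in $M_\alpha$, then there is a c.c.c.\ poset $P'$ of size $\oo$ that adds no bad sequence in $M_\alpha$ and adds an uncountable antichain to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $P$ adds a bad sequence, and take $q_\nu$, $X_\nu$ and $C_\nu$ from lemma \ref{lm:pull}. Uncountably many pairwise compatible $q_\nu$ would give a bad sequence in the ground model. This proves (a).

For (b), let $R$ be the set of finite $F\subset\oo$ such that $X_\mu\cap C_\nu=\emptyset$ for all $\mu<\nu$ in $F$. Order $R$ by reverse inclusion.

\begin{claim}
For $\xi<\oo$ let $F_\xi\in R$, let $X'_\xi$ be stubs with pairwise disjoint supports, and let $C'_\xi$ be basic compact sets. Then there are $\xi<\zeta$ such that $F_\xi\cup F_\zeta\in R$ and $X'_\xi\cap C'_\zeta=\emptyset$.
\end{claim}

We may assume that the $F_\xi$ form a $\Delta$-system with root $F$, and that $F<F_\xi\setm F<F_\zeta\setm F$ for $\xi<\zeta$. Put
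\[
X''_\xi=X'_\xi\cup\bigcup_{\mu\in F_\xi\setm F}X_\mu,\qquad
C''_\xi=C'_\xi\cup\bigcup_{\nu\in F_\xi}C_\nu .
\]
Each ordinal lies in the supports of at most two of the stubs $X''_\xi$, so after thinning out these supports are pairwise disjoint. The resulting sequence is not bad. Hence $X''_\xi\cap C''_\zeta=\emptyset$ for some $\xi<\zeta$, and this pair is as claimed.

Taking all $X'_\xi$ empty in the claim, we see that $R$ is c.c.c. By the claim and lemma \ref{lm:pull}, $R$ adds no bad sequence. All singletons belong to $R$, so by the c.c.c.\ some condition forces that the union $I$ of the generic filter is uncountable. Let $P'$ be the part of $R$ below this condition. In the extension by $P'$, the conditions $q_\nu$ with $\nu\in I$ are pairwise incompatible.
\end{proof}

Now let $\kappa>\oo$ satisfy $\kappa^{<\kappa}=\kappa$. After adding $\kappa$ Cohen reals we may assume that also $\cont=\kappa$ in the ground model $V$.

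\begin{definition}\label{df:iter}
We define a finite support c.c.c.\ iteration $\la P_\alpha:\alpha\le\kappa\ra$ together with a tower, so that $\la M_\beta:\beta\le\alpha\ra$ belongs to the extension $V_\alpha$ by $P_\alpha$. At stage $\alpha<\kappa$ the book-keeping presents a triple $\la r,A,B\ra\in V_\alpha$ and a poset $P\in V_\alpha$ whose underlying set is an ordinal $<\kappa$. Since $|\alpha|<\cont$, the free points of $M_\alpha$ are dense in $S$. The stage has two steps.
\begin{enumerate}
\item[(1)] Unless $A$ and $B$ are countable subsets of $M_\alpha$ unbounded at $r\in S$, replace them by the set of rational points of $D$, and $r$ by any point of $S$. Force with $Q(M_\alpha,r,A,B)$, and let $\la O_k:k<\omega\ra$ be the generic channel. Choose $a_k\in A\cap O_k$ and $b_k\in B\cap O_k$. Lemma \ref{lm:tube}, with $F_k=\{a_k,b_k\}$ and $Y=Y_\alpha$, gives the tube $e_\alpha$ and so defines $M_{\alpha+1}$.
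\item[(2)] Suppose that after step (1) the poset $P$ is c.c.c.\ and there is no bad sequence in $M_{\alpha+1}$. If $P$ adds no bad sequence in $M_{\alpha+1}$, force with $P$. If it adds one, force with the poset $P'$ of lemma \ref{lm:pres}(b). In all other cases do nothing.
\end{enumerate}
All iterands have size $\le\kappa$. So, as usual (see \cite[Chapter VIII]{Ku}), we can arrange that each such triple and each such poset in $V_\kappa$ is presented at cofinally many stages.
\end{definition}

\begin{lemma}\label{lm:disp}
Let $\beta\le\eta\le\kappa$, and let $\xcal\in V_\beta$ be a family of stubs of $M_\beta$ that is dispersed in $M_\beta$. Then $\xcal$ is dispersed in $M_\eta$.
\end{lemma}

\begin{proof}
We use induction on $\eta$. At a limit stage every compact set lies in an earlier member of the tower.

Let $\eta=\alpha+1>\beta$, and let $K\subset M_\eta$ be compact. Then $K\subset C^*\cup U_\alpha$ for some basic compact $C^*\subset M_\alpha$. In $V_\alpha$ the family $\xcal$ is dispersed in $M_\alpha$, so the generic filter of step (1) meets the dense set of lemma \ref{lm:dense}(b). Hence some $X\in\xcal$ is disjoint from $C^*$ and from every term $O_k$ of the generic channel. Since $X\subset M_\alpha$ and $U_\alpha\cap M_\alpha\subset\bigcup_kO_k$, we get $X\cap K=\emptyset$.
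\end{proof}

\begin{theorem}\label{tm:nobad}
For each $\eta\le\kappa$, the poset $P_\eta$ forces that there is no bad sequence in $M_\eta$.
\end{theorem}

\begin{proof}
We use induction on $\eta$. All stubs of $M_0$ are empty, so the case $\eta=0$ is trivial.

Let $\eta=\alpha+1$. The poset of step (1) is $\sigma$-centered, so by lemma \ref{lm:pres}(a) there is still no bad sequence in $M_\alpha$ after this step. Suppose that there is one in $M_{\alpha+1}$. By lemma \ref{lm:tower}, only countably many of its stubs meet $U_\alpha$. Discard those terms, and in the others omit the balls of the chart $U_\alpha$ from the union defining $C_\nu$. What remains is bad in $M_\alpha$, a contradiction. Step (2) adds no bad sequence by its definition.

From now on let $\eta$ be a limit ordinal.

\begin{claim}
If $\alpha<\eta$, then $V_\eta$ contains no bad sequence in $M_\alpha$.
\end{claim}

Suppose otherwise. Work in $V_\alpha$ and apply lemma \ref{lm:pull} to the part of the iteration between $\alpha$ and $\eta$. We may assume that the supports of the conditions $q_\nu$ form a $\Delta$-system whose root is contained in some $\zeta$ with $\alpha\le\zeta<\eta$. By the c.c.c., some generic filter for the part between $\alpha$ and $\zeta$ contains $q_\nu{\restriction}\zeta$ for uncountably many $\nu$. For these $\nu$ the conditions $q_\nu$ are pairwise compatible. So the corresponding pairs $\la X_\nu,C_\nu\ra$ form a bad sequence in $M_\alpha\subset M_\zeta$ that belongs to $V_\zeta$. This contradicts the inductive hypothesis and proves the claim.

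Now suppose that $\la\la X_\nu,C_\nu\ra:\nu<\oo\ra\in V_\eta$ is bad in $M_\eta$. If $\operatorname{cf}(\eta)\ne\oo$, then uncountably many of its terms lie in a single $M_\alpha$ with $\alpha<\eta$, contrary to the claim. So $\operatorname{cf}(\eta)=\oo$. Fix in $V$ a continuous increasing sequence $\la\eta_\xi:\xi<\oo\ra$ cofinal in $\eta$.

For $\nu<\oo$ choose in $V$ a maximal antichain deciding $X_\nu$. It is countable. So there is $c(\nu)<\oo$ such that this antichain is contained in $P_{\eta_{c(\nu)}}$, and all the values it decides have support contained in $\eta_{c(\nu)}$.

For $\xi<\oo$, the sets $X_\nu\cap M_{\eta_\xi}$ are stubs of $M_{\eta_\xi}$ with disjoint supports. By the claim and lemma \ref{lm:tight}(a), applied in $V_\eta$, there is $d(\xi)<\oo$ such that every compact subset of $M_{\eta_\xi}$ misses some $X_\nu$ with $\nu<d(\xi)$.

Let $\delta<\oo$ be a limit ordinal closed under $c$ and $d$, and put $\xcal=\{X_\nu:\nu<\delta\}$. Closure under $c$ implies that $\xcal$ belongs to $V_{\eta_\delta}$ and consists of stubs of $M_{\eta_\delta}$. Every compact subset of $M_{\eta_\delta}$ lies in $M_{\eta_\xi}$ for some $\xi<\delta$, so closure under $d$ implies that $\xcal$ is dispersed in $M_{\eta_\delta}$. By lemma \ref{lm:disp} it is dispersed in $M_\eta$. But $C_\delta$ meets every member of $\xcal$, a contradiction.
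\end{proof}

\begin{theorem}\label{tm:normal}
Let $n\ge3$, and let $\kappa>\oo$ be a cardinal with $\kappa^{<\kappa}=\kappa$. Then in some c.c.c.\ extension MA holds, $\cont=\kappa$, and there is a normal, separable, countably compact, smooth $n$-manifold of weight $\kappa$ whose one-point compactification is countably tight.
\end{theorem}

\begin{proof}
We work in $V_\kappa$, where $\cont=\kappa$. Let $P$ be a c.c.c.\ poset on an ordinal $<\kappa$, with a family of fewer than $\kappa$ dense sets. Then $P$ is presented at a stage $\alpha$ such that this family belongs to $V_\alpha$. In step (2) we did not force with $P'$, because $P$ is c.c.c.\ in $V_\kappa$. So we forced with $P$, and some filter meets the given dense sets. Hence MA holds.

Put $M=M_\kappa$. As in theorem \ref{tm:main}, $M$ is separable and has weight $\kappa$. By theorem \ref{tm:nobad} and lemma \ref{lm:tight}(b), each unbounded subset of $M$ has a countable unbounded subset. This is countable tightness at the point at infinity.

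Suppose that $A,B\subset M$ are countable and unbounded at $r$. The triple $\la r,A,B\ra$ is presented at a stage $\alpha$ with $A\cup B\subset M_\alpha$, and both sets are unbounded at $r$ in $M_\alpha$ too. So $p_\alpha$ is an accumulation point of both $A$ and $B$. Taking $A=B$, we see that every countable unbounded set has an accumulation point. Thus $M$ is countably compact.

It remains to separate two disjoint closed sets $E$ and $F$. They cannot both be unbounded at the same $r\in S$. Otherwise, choosing countable unbounded subsets of $E\cap M(r,2^{-j})$ and of $F\cap M(r,2^{-j})$ for every $j<\omega$, we would get countable sets $A\subset E$ and $B\subset F$ that are unbounded at $r$. These have a common accumulation point, which is impossible.

So every point of $D\cup S$ has a closed neighbourhood whose preimage under $\pi$ meets $E$ or $F$ in a compact set. By compactness, $M$ is covered by finitely many such preimages $N_0,\dots,N_l$. Since $M$ is regular, the sets $E\cap N_i$ and $F\cap N_i$ have disjoint open neighbourhoods $G_i$ and $G'_i$ in $M$. Then
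\[
\bigcap_{i\le l}\bigl(G_i\cup(M\setm N_i)\bigr)\quad\text{and}\quad
\bigcap_{i\le l}\bigl(G'_i\cup(M\setm N_i)\bigr)
\]
are disjoint open neighbourhoods of $E$ and $F$.
\end{proof}

PFA implies MA${}+\cont=\omega_2$. So, granted the consistency of PFA, the axiom MA${}+\cont=\omega_2$ does not decide whether there is a normal, countably compact manifold of weight greater than $\oo$, although it does yield a countably compact one.

The one-point compactification in theorem \ref{tm:normal} is not sequential, because $M$ is sequentially closed in it. Z.~Balogh \cite{Ba} proved that PFA excludes countably tight compact spaces that are not sequential, and A.~Dow \cite{Do} showed that MA${}+\cont=\omega_2$ does not. Our example shows that such a space can be locally Euclidean at all points but one.

Nyikos \cite[Problem 3]{Ny17} also asked whether it is consistent that there is a normal, locally countable, countably compact space of cardinality greater than $\omega_2$; see also \cite[Section 6]{NZ}. The endpoints of our rays form such a space when $\kappa>\omega_2$.

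\begin{corollary}\label{cl:loc}
In the model of theorem \ref{tm:normal} there is a normal, locally countable, countably compact space of cardinality $\kappa$.
\end{corollary}

\begin{proof}
By lemma \ref{lm:tower}, $Y_\kappa$ is a closed, locally countable subspace of $M$.
\end{proof}

We used $n\ge3$ twice: for general position in lemma \ref{lm:tube} and, more seriously, in lemma \ref{lm:conn}. In a surface the added rays separate locally, so we cannot confine the connecting paths to one fixed second countable open set.

\begin{problem}
Is it consistent that there is a countably compact surface of weight greater than $\oo$?
\end{problem}

Finally, our hypothesis is stronger than the one that suffices for locally compact spaces.

\begin{problem}
Does $\mathfrak b=\cont$ imply that there is a countably compact manifold of weight $\cont$?
\end{problem}

\end{document}
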